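\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\IVK}{\mathrm{IVK}}

\title{One virtual crossing does not unknot a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is intrinsically virtually knotted of degree $n$ if each of its diagrams with at most $n$ virtual crossings contains a non-trivial virtual knot. Degree zero is ordinary intrinsic knotting. We prove the conjecture of Fleming and Mellor that degree zero implies degree one. We also settle the problem they left open about the higher degrees: for every $n \geq 1$ there is a graph that is intrinsically virtually knotted of degree $n$, but not of degree $n+1$. Finally, we show that failing to have degree $n$ is a minor closed property exactly when $n \leq 1$.
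\end{abstract}

\maketitle

\section{Introduction}

A graph is intrinsically knotted, or IK, when it has no tame embedding in $\R^3$ with all cycles unknotted. The first example was $K_7$~\cite{CG}. Fleming and Mellor~\cite{FM} used Kauffman's virtual knots~\cite{Ka} to measure how strongly a graph is knotted.

A \emph{virtual diagram} of a graph is a drawing in the sphere in which each crossing is either classical, with an over and an under strand, or virtual. Each cycle inherits a virtual knot diagram, and we call the diagram of the graph \emph{knotless} if all of these virtual knots are trivial. A graph is \emph{intrinsically virtually knotted of degree $n$} if it has no knotless diagram with at most $n$ virtual crossings. Writing $\IVK_n$ for the class of such graphs, we have a filtration
\[
\IVK_0 \supseteq \IVK_1 \supseteq \IVK_2 \supseteq \cdots
\]
whose first term is the class of IK graphs. Fleming and Mellor showed that the filtration does not terminate, and they proved the following about its first step.

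\begin{prop}[{\cite[Theorem 6]{FM}}]
If every classical diagram of $G$ contains a knot with non-trivial Jones polynomial, then $G \in \IVK_1$.
\end{prop}

They verified the hypothesis for the IK graphs known at the time and conjectured that every IK graph is in $\IVK_1$ \cite[Conjecture 2]{FM}. The hypothesis holds when every embedding contains a knot of Arf invariant one, but it is an open question whether all IK graphs have that property \cite[Question 1]{N}. Nor can the conjecture be checked case by case, as the list of minor minimal IK graphs now runs into the thousands and is not known to be complete~\cite{MP}. We prove the conjecture.

\begin{theorem} \label{thmain}%
Every IK graph is intrinsically virtually knotted of degree one. That is, $\IVK_0 = \IVK_1$.
\end{theorem}

Fleming and Mellor also left open whether the later inclusions are all strict. In particular, they had no example of a graph of degree two that is not of degree three. We show that the equality in Theorem~\ref{thmain} is the only one.

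\begin{theorem} \label{thstrict}%
For every $n \geq 1$, there is a connected graph in $\IVK_n$ that is not in $\IVK_{n+1}$.
\end{theorem}

Let $\nu(G)$ denote the least number of virtual crossings in a knotless diagram of $G$, so that $G \in \IVK_n$ iff $\nu(G) > n$. Together, the two theorems determine the range of $\nu$.

\begin{cor}
The values taken by $\nu$ are exactly the non-negative integers other than one.
\end{cor}

The first step is also where the filtration stops respecting minors.

\begin{prop} \label{propminor}%
The class of graphs not in $\IVK_n$ is closed under taking minors iff $n \leq 1$.
\end{prop}

All of these results rest on a fact about knots. To \emph{resolve} a virtual crossing is to replace it with a classical one, which can be done in two ways.

\begin{prop} \label{propknot}%
Let $D$ be a virtual knot diagram with exactly one virtual crossing. If $D$ is equivalent to a classical knot $K$, then both resolutions of $D$ are diagrams of $K$.
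\end{prop}

We deduce this from Kuperberg's theorem on knots in thickened surfaces~\cite{Ku}. Dye and Kauffman~\cite{DK} earlier used that theorem to show that diagrams altered at a single crossing are not classical. The closest work concerns knotoids. Cutting one strand of $D$ at the virtual crossing gives a knotoid diagram whose virtual closure is $D$, and Korablev and May~\cite{KM} and G\"ug\"umc\"u and Kauffman~\cite{GK} study such closures by passing to the thickened torus. We expect that Proposition~\ref{propknot} can also be extracted from their results, so we claim novelty only for its applications. We include a short direct proof.

The \emph{virtual unknotting number} of a classical knot~\cite{FM} is the least number of crossings, over all of its classical diagrams, that must be made virtual to obtain the trivial virtual knot. Fleming and Mellor proved the next bound for knots with non-trivial Jones polynomial.

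\begin{cor} \label{corvu}%
Every non-trivial knot has virtual unknotting number at least two.
\end{cor}

Our examples are built so that the upper and lower bounds of Section 3 agree. For complete graphs these bounds are far apart, and we do not know the answer to the following.

\begin{que}
How quickly does $\nu(K_n)$ grow? Is it of order $n^4$, like the crossing number?
\end{que}

In Section 2 we prove Proposition~\ref{propknot}, Theorem~\ref{thmain}, and Corollary~\ref{corvu}. Section 3 contains the proofs of Theorem~\ref{thstrict} and Proposition~\ref{propminor}.

\section{Diagrams with one virtual crossing}

A diagram with one virtual crossing can be drawn on an unknotted torus. We will show that if it represents a classical knot, then the knot lies in a solid torus and meets a meridian disk only once. The type of such a knot cannot be changed by twisting the solid torus. The first subsection collects what we need, and the next two treat knots and graphs in turn.

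\subsection{Definitions and Lemmas}

We work in the piecewise linear category and write $I = [0,1]$. Graphs are finite and simple.

A virtual knot is determined by the Gauss diagram of any of its diagrams~\cite{GPV}. A knot in $\Sigma \times I$, where $\Sigma$ is a closed oriented surface, has a diagram on $\Sigma$ and hence a Gauss diagram. In this way it \emph{represents} a virtual knot, which is unchanged by isotopy in $\Sigma \times I$~\cite{CKS}.

Kuperberg \cite[Theorem 1]{Ku} proved that each virtual link has a unique representative in a thickened surface that cannot be destabilized. We use the following two special cases. The first is also in \cite{GPV}.

\begin{prop}[Kuperberg] \label{propKu}%
\mbox{}
\begin{enumerate}
\item Two classical knots that are equivalent as virtual knots are equivalent as classical knots.
\item Let $T$ be a torus and let $k \subset T \times I$ represent a classical knot. Then there is an essential simple closed curve $c \subset T$ such that $k$ is isotopic in $T \times I$ to a knot disjoint from $c \times I$.
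\end{enumerate}
\end{prop}

\begin{defn}
A knot in the interior of a solid torus has {\bf wrapping number one} if it meets some meridian disk transversely in exactly one point.
\end{defn}

The first lemma is standard.

\begin{lemma} \label{lemwrap}%
Let $k$ have wrapping number one in an oriented solid torus $V$. Then the knot type of $j(k)$ is the same for all orientation preserving embeddings $j \colon V \to S^3$ that take the core of $V$ to an unknot.
\end{lemma}

\begin{proof}
Let $E$ be a meridian disk meeting $k$ once. Choose a product neighborhood $E \times I$ that meets $k$ in a single arc $\alpha = \{x\} \times I$, and let $B$ be the closure of $V \setminus (E \times I)$. Then $B$ is a ball. The union of $\alpha$ with an unknotted arc in $B$ is a core of $V$. Since $j$ takes this core to an unknot, $j(\alpha)$ is an unknotted arc in the ball complementary to $j(B)$.

The sphere $j(\partial B)$ therefore exhibits $j(k)$ as the connected sum of the unknot and the knot determined by the pair $(B, k \cap B)$. The latter does not depend on $j$.
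\end{proof}

If $c$ is an essential simple closed curve on a torus $T$, let $R_c$ be the annulus obtained by removing a thin open neighborhood of $c$. Then $V_c = R_c \times I$ is a solid torus whose core is parallel to $c$.

\begin{lemma} \label{lemdisk}%
Let $a$ and $c$ be simple closed curves on a torus $T$ that cross exactly once, and let $k$ be a knot in the interior of $T \times I$ that is disjoint from $c \times I$. Suppose that $k$ meets a properly embedded annulus $A \subset T \times I$ transversely in one point, where $\partial A$ consists of a curve isotopic to $a$ in each of $T \times \{0\}$ and $T \times \{1\}$. Then $k$ has wrapping number one in $V_c$.
\end{lemma}

\begin{proof}
Let $C = c \times I$. After an isotopy of $A$ supported near the boundary of $T \times I$, and so away from $k$, we may assume $\partial A = a \times \{0,1\}$. Among all properly embedded annuli that have this boundary, meet $k$ transversely once, and are transverse to $C$, choose $A$ so that $A \cap C$ has as few components as possible.

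The $1$--manifold $A \cap C$ has exactly two boundary points, one in $T \times \{0\}$ and one in $T \times \{1\}$. So it consists of one arc $\beta$ and possibly some circles. The arc joins the two boundary components of $A$, and likewise those of $C$. Cutting either annulus along $\beta$ leaves a disk. Hence each circle of $A \cap C$ bounds a disk in $A \setminus \beta$ and a disk in $C \setminus \beta$.

Suppose there is such a circle, and take one that is innermost on $C$. It bounds a disk $E \subset C$ whose interior misses $A$, as well as a disk $E' \subset A$. Then $E \cup E'$ is an embedded sphere. As $T \times I$ embeds in $S^3$, this sphere meets $k$ an even number of times. Now $E$ misses $k$ and $E'$ meets it at most once, so $E'$ also misses $k$. Replace $E'$ by $E$ and push the result slightly off $C$. We obtain an annulus with the same boundary that still meets $k$ once and meets $C$ in fewer components. This contradicts our choice of $A$.

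Thus $A \cap C = \beta$. Provided the neighborhood of $c$ is thin enough, $A \cap V_c$ is then a properly embedded disk in $V_c$ that meets $k$ transversely once. A disk that meets a closed curve once is non-separating, so it is a meridian disk.
\end{proof}

\subsection{Knots}

\begin{proof}[Proof of Proposition~\ref{propknot}]
Let $D'$ be either resolution of $D$. We regard both diagrams as lying on a sphere $S^2 \subset S^3$. In a small disk $\Delta$ about the virtual crossing, $D$ consists of two diameters. Let $o$ be the one that passes over in $D'$ and let $u$ be the other.

Remove from $\Delta$ two small open disks centered on $o$, one on each side of $u$. Join their boundaries by an unknotted tube that arches over $u$, and reroute $o$ along the top of the tube. This gives an unknotted torus $T \subset S^3$, carrying a knot diagram whose crossings are the classical crossings of $D$. Identify a thin neighborhood of $T$ with $T \times I$, respecting orientations, and let $k \subset T \times I$ be the knot with this diagram. Then
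\begin{itemize}
\item as a knot in $T \times I$, $k$ represents the virtual knot $D$, since the Gauss diagrams agree; and
\item as a knot in $S^3$, $k$ has the diagram $D'$.
\end{itemize}

Let $a \subset T$ be a cross section of the tube. Let $b \subset T$ run along the underside of the tube and return through $\Delta$, beneath the arch. These two curves cross once and bound disks on opposite sides of $T$, so they are a meridian and a longitude. The diagram on $T$ crosses $a$ exactly once, on $o$, and crosses $b$ exactly once, on $u$. Therefore $k$ meets the annulus $a \times I$ transversely in one point, and
\[
[k] = \pm [a] \pm [b] \quad \text{in } H_1(T \times I) = H_1(T).
\]

Since $D$ is equivalent to the classical knot $K$, Proposition~\ref{propKu}(2) provides an essential simple closed curve $c$ and an ambient isotopy of $T \times I$ taking $k$ to a knot $k'$ that misses $c \times I$. Note that $k'$ has the same type as $k$, both as a virtual knot and as a knot in $S^3$. The isotopy takes $a \times I$ to an annulus $A$ that meets $k'$ transversely once.

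The classes $[c]$ and $[k'] = [k]$ are primitive and have intersection number zero, so $[c] = \pm [k]$. Thus $c$ is a $(1, \pm 1)$ curve on the unknotted torus $T$. In particular, $c$ is unknotted in $S^3$, and $a$ is isotopic to a curve that crosses $c$ exactly once. By Lemma~\ref{lemdisk}, $k'$ has wrapping number one in $V_c$.

We now compare two embeddings of $V_c$ in $S^3$. The first is the inclusion. It takes the core to an unknot, and takes $k'$ to the knot with diagram $D'$.

For the second, choose an orientation preserving embedding of the annulus $R_c$ in $S^2$. Taking the product with $I$ gives an embedding $j \colon V_c \to S^2 \times I \subset S^3$, which also takes the core to an unknot. The diagram of $j(k')$ on $S^2$ has the same Gauss diagram as that of $k'$ on $T$. So the classical knot $j(k')$ is equivalent, as a virtual knot, to $D$ and hence to $K$. By Proposition~\ref{propKu}(1), $j(k')$ is the knot $K$.

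Both embeddings preserve orientation, so Lemma~\ref{lemwrap} shows that they take $k'$ to the same knot type. That is, $D'$ is a diagram of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corvu}]
Let $D'$ be a classical diagram of a non-trivial knot. By Proposition~\ref{propKu}(1), $D'$ is non-trivial as a virtual knot. If making one crossing virtual gave a trivial virtual knot $D$, then $D'$ would be a resolution of $D$ and so, by Proposition~\ref{propknot}, a diagram of the unknot.
\end{proof}

\subsection{Graphs}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Suppose $G$ has a knotless diagram $D$ with at most one virtual crossing. Let $D'$ be the classical diagram obtained by resolving that crossing, if there is one, in either way. For a cycle $\gamma$ of $G$, write $D_\gamma$ and $D'_\gamma$ for the knot diagrams it inherits. By hypothesis, $D_\gamma$ is a trivial virtual knot.

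If $\gamma$ does not contain both strands of a virtual crossing, then $D_\gamma = D'_\gamma$ is classical, and it is a diagram of the unknot by Proposition~\ref{propKu}(1). Otherwise $D_\gamma$ has exactly one virtual crossing and $D'_\gamma$ is one of its resolutions, so $D'_\gamma$ is a diagram of the unknot by Proposition~\ref{propknot}.

Hence $D'$ describes an embedding of $G$ in which every cycle is unknotted, and $G$ is not IK. This shows that every IK graph is in $\IVK_1$. The reverse inclusion, $\IVK_1 \subseteq \IVK_0$, holds by definition.
\end{proof}

\section{Diagrams with two or more virtual crossings}

In this section we give an upper and a lower bound for $\nu$, and then construct graphs for which the two agree.

\subsection{Two bounds}

\begin{lemma} \label{lemup}%
If $G$ has a drawing in the sphere with $n+1$ crossings, then $\nu(G) \leq n$.
\end{lemma}

\begin{proof}
Make one crossing classical and the other $n$ virtual. The Gauss diagram of each cycle then has at most one chord. It agrees with the Gauss diagram of a circle or of a circle with a single curl, so the cycle is a trivial virtual knot.
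\end{proof}

\begin{lemma} \label{lemlow}%
Let $n \geq 2$. If $G - X$ is IK for every set $X$ of at most $n-2$ edges, then $\nu(G) \geq n$.
\end{lemma}

\begin{proof}
Suppose $G$ has a knotless diagram with at most $n-1$ virtual crossings. For each virtual crossing but one, choose an edge that passes through it, and let $X$ be the set of chosen edges. Then $|X| \leq n-2$. Erasing these edges leaves a knotless diagram of the IK graph $G - X$ with at most one virtual crossing, contrary to Theorem~\ref{thmain}.
\end{proof}

\subsection{The Heawood graph}

Let $H$ be the Heawood graph, that is, the incidence graph of the Fano plane. It is obtained from $K_7$ by seven triangle--Y moves. As these moves preserve intrinsic knotting~\cite{MRS}, $H$ is IK (see~\cite{KS}, where it is called $C_{14}$). The following fact is well known, and we describe a drawing for completeness.

\begin{lemma} \label{lemH}%
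The graph $H$ has a drawing with exactly three crossings, in which no edge is crossed twice.
\end{lemma}

\begin{proof}
Begin with a hexagon $h_0 h_1 \cdots h_5$, with subscripts read modulo six. For $i = 0,2,4$ add a path $h_i p_i q_i h_{i+3}$. Finally, add a vertex $p$ adjacent to $p_0,p_2,p_4$ and a vertex $q$ adjacent to $q_0,q_2,q_4$. The neighborhoods of $h_1$, $h_3$, $h_5$, $p_0$, $p_2$, $p_4$, and $q$ are the lines of a Fano plane on the other seven vertices, so this graph is $H$.

Draw the hexagon as the equator, with $h_j$ at longitude $60j$ degrees. The path from $h_i$ runs just north of the equator through $90$ degrees of longitude, passing through $p_i$. It then crosses the edge $h_{i+1}h_{i+2}$ and runs just south of the equator for another $90$ degrees, passing through $q_i$, to end at $h_{i+3}$. The three northern portions occupy disjoint intervals of longitude, as do the three southern portions. We can therefore place $p$ and $q$ at the north and south poles and draw their edges with no further crossings. The only crossings are those of $p_iq_i$ with $h_{i+1}h_{i+2}$, for $i = 0,2,4$.
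\end{proof}

Lemmas~\ref{lemup} and \ref{lemlow} now give $\nu(H) = 2$. This graph already serves as an example in \cite{FM}. The new cases of the next proposition begin at $n = 3$.

\subsection{Every degree}

\begin{prop} \label{propGn}%
For each $n \geq 2$ there is a connected graph $G_n$ with $\nu(G_n) = n$.
\end{prop}

\begin{proof}
Fix $n+1$ disjoint closed disks $\Delta_0, \ldots, \Delta_n$ in the sphere, and two diameters in each. For every three element subset $J$ of $\{0, \ldots, n\}$, there is a drawing $H_J$ of $H$ such that
\begin{itemize}
\item for $j \in J$, $H_J$ meets $\Delta_j$ in exactly the two diameters, and these contain no vertex of $H_J$;
\item for $j \notin J$, $H_J$ misses $\Delta_j$; and
\item $H_J$ has no crossings outside the disks.
\end{itemize}
To obtain it, take the drawing of Lemma~\ref{lemH}. Choose a small disk about each of its three crossings, and $n-2$ further disks that miss the drawing. Then apply a homeomorphism of the sphere that takes these disks to the $\Delta_j$ and the crossing strands to the diameters. By general position, we may assume that any two of the drawings $H_J$ have only finitely many points in common outside the disks.

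Superimpose all of the $H_J$. Take as vertices the vertices of each $H_J$, the ends of the diameters, and all points outside the disks where two of the drawings meet. The result is a drawing of a multigraph $U$ with exactly $n+1$ crossings, in which each diameter is an edge. For each $J$, $U$ contains a subdivision of $H$ that uses no diameter of $\Delta_j$ for $j \notin J$. Also, $U$ is connected. Indeed, each $H_J$ is connected, and $H_J$ and $H_{J'}$ share an edge of $U$ whenever $J \cap J' \neq \emptyset$.

Form $G_n$ from $U$ by replacing each edge other than a diameter with $n-1$ paths of length two, drawn side by side. Then $G_n$ is a connected simple graph drawn with $n+1$ crossings. By Lemma~\ref{lemup}, $\nu(G_n) \leq n$.

Now let $X$ be a set of at most $n-2$ edges of $G_n$. At least three of the $n+1$ disks have neither diameter in $X$. Let $J$ index three such disks. For each edge of $U$ that is not a diameter, at least one of the $n-1$ paths replacing it avoids $X$. So $G_n - X$ contains a subdivision of $H$, following $H_J$, and is therefore IK. By Lemma~\ref{lemlow}, $\nu(G_n) \geq n$.
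\end{proof}

\begin{proof}[Proof of Theorem~\ref{thstrict}]
For $n \geq 1$, Proposition~\ref{propGn} gives $\nu(G_{n+1}) = n+1$. Thus $G_{n+1}$ is in $\IVK_n$ and not in $\IVK_{n+1}$.
\end{proof}

\begin{rmk}
By Lemma~\ref{lemup}, $G_n$ has no drawing with fewer than $n+1$ crossings. So that lemma is sharp for every $n \geq 2$.
\end{rmk}

\subsection{Minors}

\begin{proof}[Proof of Proposition~\ref{propminor}]
For $n \leq 1$, Theorem~\ref{thmain} shows that the graphs not in $\IVK_n$ are those that are not IK. This class is closed under taking minors~\cite{NT}.

Let $n \geq 2$. In the drawing of Lemma~\ref{lemH}, subdivide each of the six crossed edges twice, so that the crossing lies on the middle one of the three new edges. Replace every edge other than these six middle edges with $n$ paths of length two, drawn side by side, and call the resulting graph $G'$. It is drawn with three crossings, so $\nu(G') \leq 2 \leq n$ by Lemma~\ref{lemup}. That is, $G' \notin \IVK_n$.

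Let $G$ be the minor of $G'$ formed by contracting the six middle edges. Then $G$ is obtained from a subdivision of $H$ by replacing \emph{every} edge with $n$ paths of length two. Deleting any $n-1$ or fewer edges of $G$ leaves a graph that still contains a subdivision of $H$. By Lemma~\ref{lemlow}, $\nu(G) \geq n+1$, so $G \in \IVK_n$.
\end{proof}

\end{document}
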